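\documentclass[12pt]{amsproc}
\usepackage{amsmath,amssymb}
\usepackage[mathscr]{euscript}

\newcommand{\sA}{\mathscr A}
\newcommand{\sB}{\mathscr B}
\newcommand{\sC}{\mathscr C}
\newcommand{\sE}{\mathscr E}
\newcommand{\sH}{\mathscr H}
\newcommand{\sJ}{\mathscr J}
\newcommand{\sK}{\mathscr K}
\newcommand{\sR}{\mathscr R}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[The Essential Centre of Threshold Commutants]{A Short Proof of the Essential Centre Theorem for Threshold Commutants mod Normed Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Voiculescu showed that an operator which commutes mod compacts with the commutant mod trace-class of an $n$-tuple of commuting Hermitian operators is a compact perturbation of a continuous function of the $n$-tuple. We derive this, and the resulting description of the essential centre of threshold commutants, directly from Weyl's criterion and the Stone--Weierstrass theorem. No assumption on the spectrum is needed. The argument also applies to every ideal of compact operators strictly larger than the finite rank operators.
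\end{abstract}
\maketitle

\section{Introduction}
\label{sec1}

The operators which commute with an $n$-tuple $\tau$ of Hermitian operators up to a normed ideal $\sJ$ form a $*$-algebra $\sE(\tau;\sJ)$. If finite rank operators are dense in $\sJ$ and the quasicentral modulus $k_{\sJ}(\tau)$ is finite, its image in the Calkin algebra is a $C^*$-algebra (see the survey \cite{10}). For commuting $n$-tuples with perfect spectrum the centre of this $C^*$-algebra is generated by the image of $\tau$. Bourgain and Voiculescu \cite{1} proved this when $k_{\sJ}(\tau)=0$, a case in which $\tau$ can be diagonalized mod $\sJ$. Voiculescu \cite{11} reached the threshold case $0<k_{\sJ}(\tau)<\infty$ by way of a stronger theorem: an operator $X$ which commutes mod compacts with the commutant mod trace-class $\sE(\tau;\sC_1)$ is a compact perturbation of an element of $C^*(\tau)$. The result on the centre was later applied to commutants associated with manifolds \cite{12}.

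The proof in \cite{11} has four steps. The normed ideal absorption theorem \cite{9} is used to modify the joint eigenspaces of $\tau$. The Johnson--Parrott theorem \cite{6} then replaces $X$ by a Borel function of $\tau$. Next the oscillation of this function on small sets is controlled, in two cases according to the role played by an atom of the spectral measure. Finally, continuous approximants are built from partitions of unity.

In this note we give a proof which needs none of these steps. The point is that $\tau$ itself lies in $\sE(\tau;\sC_1)$, so $\tau$ and a Hermitian $X$ generate a commutative $C^*$-subalgebra of the Calkin algebra. If two characters of this algebra agree on $\tau$, a partial isometry matching their approximate eigenvectors lies in $\sE(\tau;\sC_1)$. It commutes with $X$ mod compacts only if the characters agree on $X$ as well, and the Stone--Weierstrass theorem finishes the proof. We obtain in this way Theorems~3.1 and~3.2 of \cite{11}, without the assumption that the spectrum is perfect. The $K$-theory results of \cite{11} are independent of these theorems and are not discussed here.

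The ingredients have precedents. Testing $X$ against a partial isometry built from eigenvectors, or approximate eigenvectors with summable errors, is the idea of \cite{1} and \cite{11}. Stone--Weierstrass arguments for approximate double commutants of commutative $C^*$-algebras appear in the work of Hadwin \cite{4} and of Hadwin and Shen \cite{5}. With the compact operators in place of the trace-class, the statement is a case of the bicommutant theorem in the Calkin algebra \cite{8}, which we do not use. The simplification comes from taking approximate eigenvectors of $\tau$ and $X$ jointly, so that $X$ never has to be represented as a Borel function of $\tau$.

Section~\ref{sec2} fixes the notation and proves the two known facts that we need. Section~\ref{sec3} contains the commutation theorem and its consequence for the centre. Section~\ref{sec4}, on which nothing earlier depends, determines the ideals which can replace the trace-class.

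\section{Preliminaries}
\label{sec2}

We work on a separable infinite dimensional complex Hilbert space $\sH$. We write $\sB\supset\sK\supset\sC_1\supset\sR$ for the bounded, compact, trace-class and finite rank operators, and $p:\sB\to\sB/\sK$ for the quotient map. The notation $C^*(\,\cdot\,)$ always means the unital $C^*$-algebra generated by the indicated elements.

For an $n$-tuple $\tau=(T_j)_{1\le j\le n}$ of bounded Hermitian operators and a two-sided ideal $\sJ\subset\sK$ of $\sB$, put
\[
\sE(\tau;\sJ)=\{Y\in\sB \mid [T_j,Y]\in\sJ \mbox{ for } 1\le j\le n\}.
\]
This is a unital $*$-algebra, since two-sided ideals of $\sB$ are self-adjoint. If $(\sJ,|\ |_{\sJ})$ is a normed ideal in the sense of \cite{3}, then $\sJ\supset\sC_1$ and $\sE(\tau;\sJ)$ is complete in the norm
\[
\tn{Y}=\|Y\|+\max_j|[T_j,Y]|_{\sJ}.
\]
In this case the quasicentral modulus is
\[
k_{\sJ}(\tau)=\liminf_{A\in\sR_1^+}\ \max_j|[T_j,A]|_{\sJ},
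\]
where the finite rank positive contractions $\sR_1^+$ are directed by the operator order. When the $T_j$ commute, $\sigma(\tau)$ and $\sigma_e(\tau)$ denote the joint spectra of $\tau$ and of $p(\tau)$.

The first lemma is a form of Weyl's criterion for the joint essential spectrum (compare \cite{2}). It is the only preparation needed for Theorem~3.1.

\bigskip
\noindent
{\bf Lemma 2.1.} {\em Let $S_1,\dots,S_m$ be bounded Hermitian operators, let $\chi$ be a character of $C^*(p(S_1),\dots,p(S_m))$ and put $s_i=\chi(p(S_i))$. Given numbers $\varepsilon_k>0$, there is an orthonormal sequence $(\xi_k)_{k\ge1}$ with
\[
\|(S_i-s_i)\xi_k\|<\varepsilon_k \qquad (1\le i\le m,\ k\ge1).
\]
}

\noindent
{\em Proof.} The $s_i$ are real, and $D=\sum_i(S_i-s_i)^2$ satisfies $\chi(p(D))=0$. Let $P$ be the projection onto the orthogonal complement of the vectors $\xi_1,\dots,\xi_{k-1}$ already chosen. Since $p(P)=1$, the inequality $PDP\ge\varepsilon_k^2P$ would give $\chi(p(D))\ge\varepsilon_k^2$. So it fails, and some unit vector $\xi_k\in P\sH$ has
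\[
\sum_i\|(S_i-s_i)\xi_k\|^2=\langle D\xi_k,\xi_k\rangle<\varepsilon_k^2. \eqno\qed
\]

\bigskip
The second lemma is due to Voiculescu (see \cite[\S10]{10}) and is quoted as background in \cite{11}. It enters only in Theorem~3.2. For completeness we include the proof, which follows the one given in \cite{1} for $k_{\sJ}(\tau)=0$.

\bigskip
\noindent
{\bf Lemma 2.2.} {\em If $\sR$ is dense in the normed ideal $\sJ$ and $k_{\sJ}(\tau)<\infty$, then $p(\sE(\tau;\sJ))$ is a $C^*$-subalgebra of $\sB/\sK$.}

\bigskip
\noindent
{\em Proof.} Fix $C>k_{\sJ}(\tau)$ and finite rank projections $P_m\uparrow I$. There are $A_m\in\sR_1^+$ with $A_m\ge P_m$ and $\max_j|[T_j,A_m]|_{\sJ}\le C$. Then $A_m\to I$ strongly, so by the density of $\sR$ we have $|(I-A_m)F|_{\sJ}\to0$ for every $F\in\sJ$. Let $Y\in\sE(\tau;\sJ)$ and $Z\in Y+\sR$. The identity
\[
[T_j,(I-A_m)Z]=(I-A_m)[T_j,Z]-[T_j,A_m]Z
\]
gives $\limsup_m\tn{(I-A_m)Z}\le(1+C)\|Z\|$, and $(I-A_m)Z\in Y+\sR$. Taking the infimum over $Z$, we see that the norm of the class of $Y$ in the Banach space $\sE(\tau;\sJ)/(\sE(\tau;\sJ)\cap\sK)$ lies between $\|p(Y)\|$ and $(1+C)\|p(Y)\|$. Hence the $*$-algebra $p(\sE(\tau;\sJ))$ is complete in the Calkin norm.\hfill\qed

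\section{Commutation mod $\sK$ and the centre}
\label{sec3}

The following is Theorem~3.1 of \cite{11}, with no condition on $\sigma(\tau)$.

\bigskip
\noindent
{\bf Theorem 3.1.} {\em Let $\tau=(T_j)_{1\le j\le n}$ consist of commuting bounded Hermitian operators. Every $X\in\sB$ with $[X,\sE(\tau;\sC_1)]\subset\sK$ belongs to $C^*(\tau)+\sK$.}

\bigskip
\noindent
{\em Proof.} Since $\sE(\tau;\sC_1)$ is self-adjoint, the real and imaginary parts of $X$ satisfy the hypothesis, and we may take $X=X^*$. Since $T_j\in\sE(\tau;\sC_1)$, the $C^*$-algebra $\sA=C^*(p(\tau),p(X))$ is commutative. We must show that its subalgebra $C^*(p(\tau))=p(C^*(\tau))$ is all of $\sA$. By the Stone--Weierstrass theorem it is enough to prove that two characters $\varphi,\psi$ of $\sA$ which agree on $p(\tau)$ also agree on $p(X)$. Put
\[
\lambda_j=\varphi(p(T_j))=\psi(p(T_j)),\qquad a=\varphi(p(X)),\qquad b=\psi(p(X)).
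\]

Lemma~2.1, applied once to $\varphi$ and once to $\psi$, gives an orthonormal sequence $(\xi_k)$ and an orthonormal sequence $(\eta_k)$ such that the vectors
\[
(T_j-\lambda_j)\xi_k,\qquad (X-a)\xi_k,\qquad (T_j-\lambda_j)\eta_k,\qquad (X-b)\eta_k
\]
all have norm less than $2^{-k}$. Let $Y=\sum_k\langle\,\cdot\,,\xi_k\rangle\eta_k$, a partial isometry of infinite rank. For Hermitian $S$ and real $s,t$ we have
\begin{equation}
\label{eq1}
[S,Y]-(t-s)Y=\sum_k\langle\,\cdot\,,\xi_k\rangle(S-t)\eta_k-\sum_k\langle\,\cdot\,,(S-s)\xi_k\rangle\eta_k,
\end{equation}
both sides being equal to $(S-t)Y-Y(S-s)$. When $(S,s,t)$ is $(T_j,\lambda_j,\lambda_j)$ or $(X,a,b)$, the $k$-th term of each sum has trace norm less than $2^{-k}$. Therefore
\[
[T_j,Y]\in\sC_1\quad(1\le j\le n),\qquad [X,Y]-(b-a)Y\in\sC_1.
\]
The first relation says that $Y\in\sE(\tau;\sC_1)$, so $[X,Y]$ is compact. By the second, $(b-a)Y$ is compact. Since $Y$ is not compact, $a=b$.\hfill\qed

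\bigskip
The description of the centre, Theorem~3.2 of \cite{11}, now follows as in that paper.

\bigskip
\noindent
{\bf Theorem 3.2.} {\em Let $\tau$ be as in Theorem~$3.1$, and let $\sJ$ be a normed ideal such that $\sR$ is dense in $\sJ$ and $k_{\sJ}(\tau)<\infty$. Then $p(\sE(\tau;\sJ))$ is a $C^*$-algebra with centre $C^*(p(\tau))\simeq C(\sigma_e(\tau))$. If $\sigma(\tau)$ is a perfect set, the spectrum of the centre is $\sigma(\tau)$.}

\bigskip
\noindent
{\em Proof.} By Lemma~2.2, $p(\sE(\tau;\sJ))$ is a $C^*$-algebra. The $p(T_j)$ belong to it and are central because $\sJ\subset\sK$, so the centre contains $C^*(p(\tau))$. Conversely, if $p(X)$ is central, then
\[
[X,\sE(\tau;\sC_1)]\subset[X,\sE(\tau;\sJ)]\subset\sK,
\]
and $p(X)\in C^*(p(\tau))$ by Theorem~3.1. Finally, a point of $\sigma(\tau)\setminus\sigma_e(\tau)$ has a neighbourhood whose spectral projection has finite rank, so it is isolated in $\sigma(\tau)$. A perfect set has no such points.\hfill\qed

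\section{The case of a general ideal}
\label{sec4}

The numbers $2^{-k}$ in the proof of Theorem~3.1 can be replaced by arbitrarily small ones, and the commutativity of $\tau$ served only to put the $T_j$ in the commutant mod the ideal. This leads to the following extension.

\bigskip
\noindent
{\bf Theorem 4.1.} {\em Let $\sJ\subset\sK$ be a two-sided ideal of $\sB$, not necessarily normed, which contains an operator of infinite rank. Let $\tau$ be an $n$-tuple of bounded Hermitian operators with $[T_i,T_j]\in\sJ$ for all $i,j$. Then
\[
\{X\in\sB\mid[X,\sE(\tau;\sJ)]\subset\sK\}=C^*(\tau)+\sK.
\]
}

\noindent
{\em Proof.} The left side is a norm closed unital algebra containing $\tau$ and $\sK$, so it contains the right side.

For the converse, let $\mu_1\ge\mu_2\ge\dots>0$ be the singular values of an operator of infinite rank in $\sJ$. If $(e_k)$ is orthonormal and $\|v_k\|\le2^{-k}\mu_k$, then
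\[
\sum_k\langle\,\cdot\,,e_k\rangle v_k=\Big(\sum_k\mu_k^{-1}\langle\,\cdot\,,e_k\rangle v_k\Big)\Big(\sum_k\mu_k\langle\,\cdot\,,e_k\rangle e_k\Big)\in\sJ,
\]
because the first factor is bounded and the second lies in $\sJ$. As $T_j\in\sE(\tau;\sJ)$ and $\sJ\subset\sK$, the algebra $C^*(p(\tau),p(X))$ is again commutative for Hermitian $X$ in the left side. We may thus repeat the proof of Theorem~3.1, using Lemma~2.1 with $\varepsilon_k=2^{-k}\mu_k$. The first sum in \eqref{eq1} and the adjoint of the second now have the form just considered. Hence $Y\in\sE(\tau;\sJ)$ and $[X,Y]-(b-a)Y\in\sJ$, which gives $a=b$ as before.\hfill\qed

\bigskip
\noindent
{\bf Remark 4.2.} The only nonzero ideal of compact operators left out is $\sR$, and for it the theorem is false. Let $M$ be multiplication by the variable in $L^2([0,1])$, and consider $T=M\oplus0$ and $P=0\oplus I$ on $L^2([0,1])\oplus\ell^2({\mathbb N})$. If $Y=(Y_{ij})\in\sE(T;\sR)$, then $MY_{12}$ and $Y_{21}M$ have finite rank. Since $M$ is injective with dense range, $Y_{12}$ and $Y_{21}$ have finite rank, and so $[P,Y]\in\sR$. However $P\notin C^*(T)+\sK$, since for $f\in C([0,1])$ the compactness of $P-f(T)$ would force both $f\equiv0$ and $f(0)=1$.

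\bigskip
\noindent
{\bf Remark 4.3.} With Theorem~4.1 in place of Theorem~3.1, the identification of the centre with $C^*(p(\tau))$ in Theorem~3.2 holds when the $T_j$ commute only mod $\sJ$. For example, let $\tau=(\operatorname{Re}T,\operatorname{Im}T)$ where $[T^*,T]\in\sC_1$, and let $\sC_2$ be the Hilbert--Schmidt class. The recent preprint \cite{7} of Liu and Zhao shows that there are $A_m\in\sR_1^+$ with $A_m\to I$ strongly and $|[T,A_m]|_{\sC_2}\to0$. Such a sequence is all that the proof of Lemma~2.2 requires. Granting their result, $p(\sE(\tau;\sC_2))$ is a $C^*$-algebra with centre $C^*(p(T))$. For normal $T$ with perfect spectrum this is the case $n=2$, $\sJ=\sC_2$ of \cite{1}.

\end{document}
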